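# A short proof of the Cannone–Karch theorem on singular Navier–Stokes flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cannone and Karch proved that small data in the pseudomeasure space $\mathcal{PM}^2$ and small forces with bounded Fourier transform, such as Dirac masses, generate a unique small global solution of the Navier–Stokes system. They also proved that these solutions are asymptotically stable. We prove both statements together in about a page, from one elementary integral, Chebyshev's integral inequality and Banach's fixed point theorem. Stability needs no separate argument: it is the contraction estimate with $\sup_t$ replaced by $\limsup_{t\to\infty}$.

## 1. The theorem and its earlier proofs

### Setting

We consider
$$
u_t-\Delta u+\nabla\cdot(u\otimes u)+\nabla p=F,\qquad \nabla\cdot u=0,\qquad u(0)=u_0
$$
in $\mathbb R^3$. Write $\widehat v(\xi)=(2\pi)^{-3/2}\int e^{-ix\cdot\xi}v(x)\,dx$ and $S(t)=e^{t\Delta}$. Vectors carry the Euclidean norm. The symbol $P(\xi)$ of the Leray projector is the orthogonal projection onto $\xi^\perp$, so it has norm one.

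The space $\mathcal{PM}^a$ consists of the tempered distributions with $\widehat v\in L^1_{\rm loc}$ and
$$
\|v\|_{\mathcal{PM}^a}=\operatorname*{ess\,sup}_\xi|\xi|^a|\widehat v(\xi)|<\infty .
$$
Let $\mathcal X^a$ be the space of bounded maps $[0,\infty)\to\mathcal{PM}^a$ that are weakly continuous as tempered distributions. For velocities $u\in\mathcal X^2$ put
$$
\|u\|=\sup_{t\ge0}\|u(t)\|_{\mathcal{PM}^2},\qquad [u]=\limsup_{t\to\infty}\|u(t)\|_{\mathcal{PM}^2}.
$$
For forces $F\in\mathcal X^0$, define $\|F\|$ and $[F]$ in the same way with the $\mathcal{PM}^0$ norm.

As in [CK], a *solution* with data $(u_0,F)\in\mathcal{PM}^2\times\mathcal X^0$ is a $u\in\mathcal X^2$ such that, for every $t\ge 0$ and almost every $\xi$,
$$
\widehat u(\xi,t)=e^{-t|\xi|^2}\widehat u_0(\xi)+\int_0^te^{-(t-s)|\xi|^2}P(\xi)\big(\widehat F-i\xi\cdot\widehat{u\otimes u}\big)(\xi,s)\,ds. \tag{1}
$$
Its *Stokes part* $y_u$ is given by the same formula without the quadratic term.

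**Theorem.** Let $\eta=(2\pi)^{-3/2}\pi^3$.

**(a)** Let $0<R<1/(2\eta)$. If $\|u_0\|_{\mathcal{PM}^2}\le R$ and $\|F\|\le R-\eta R^2$, there is exactly one solution with $\|u\|\le R$.

**(b)** Let $u,v$ be solutions of any size, with data $(u_0,F)$ and $(v_0,G)$. For both $N=\|\cdot\|$ and $N=[\,\cdot\,]$,
$$
\big|N(u-v)-N(y_u-y_v)\big|\le\eta\big(N(u)+N(v)\big)N(u-v), \tag{2}
$$
$$
N(y_u-y_v)\le N\big(S(\cdot)(u_0-v_0)\big)+N(F-G). \tag{3}
$$

### This contains the main results of Cannone and Karch

The hypothesis in [CK] is $\|u_0\|_{\mathcal{PM}^2}+\|F\|<\varepsilon<1/(4\eta)$. Take $R=2\varepsilon$, so that $R-\eta R^2>\varepsilon$. Then (a) gives a unique solution with $\|u\|\le2\varepsilon$. For two such solutions, (2) gives
$$
N(u-v)\le\frac{N(y_u-y_v)}{1-4\eta\varepsilon}.
$$

* With $N=\|\cdot\|$, this completes **[CK, Theorem 4.1]**: existence, uniqueness and continuous dependence, with the same Lipschitz constant.
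* With $N=[\,\cdot\,]$ and (3), it gives **[CK, Theorem 5.1]**: if $\|S(t)(u_0-v_0)\|_{\mathcal{PM}^2}\to0$ and $\|F(t)-G(t)\|_{\mathcal{PM}^0}\to0$, then $\|u(t)-v(t)\|_{\mathcal{PM}^2}\to0$.
* Inequality (2) also contains the converse, **[CK, Corollary 5.1]**: for solutions of any size, $[u-v]=0$ implies $[y_u-y_v]=0$.

The constant printed in [CK] is $\eta=\pi^3$, because the factor $(2\pi)^{-3/2}$ in the convolution theorem is dropped there. Our $\eta$ is smaller, so the theorem covers both values.

### Earlier proofs

The bilinear estimate in $\mathcal{PM}^2$ is due to Le Jan and Sznitman [LJS] and Cannone and Planchon [CP]. The existence proof in [CK] combines it with two linear lemmas and an abstract lemma on quadratic equations. It quotes the composition formula for Riesz kernels, and refers elsewhere for the weak continuity of both Duhamel terms. The same scheme is used in [CKPW] and, on the torus, in [ALN]. The other approach, through branching processes, began with [LJS]. It was simplified in the unforced case in [DPT], where the bilinear constant is also halved.

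The simplest proof of the stability statement known to me is the one in [CK]. It has to work around the identity
$$
\sup_\xi|\xi|^2e^{-(t-s)|\xi|^2}=\frac1{e(t-s)},
$$
whose right side is not integrable at $s=t$. The usual $\limsup$ argument for integrable kernels, as in [KS], therefore does not apply directly. Cannone and Karch split the time integral at $\delta t$, estimate the two pieces differently, rescale, use dominated convergence, and finally choose $\delta$ in terms of $\varepsilon$. The force needs a separate lemma with another splitting.

### What is new

The contribution is the proof. For each frequency, the Duhamel kernel is increasing in $s$ and has mass at most one. By Chebyshev's inequality, its action on nonincreasing functions is therefore bounded by the plain time average, uniformly in frequency. Thus the Duhamel operator has norm at most one for $[\,\cdot\,]$ as well as for $\|\cdot\|$. A single inequality then gives contraction, continuous dependence, stability and its converse. I have not seen this argument used for this problem.

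| Step | In [CK] | Here |
|---|---|---|
| Invariant ball | Lemmas 4.1–4.3 | one convex combination |
| Convolution constant | quoted | $\int_{\mathbb R}\frac{dr}{r^2+\rho^2}=\frac\pi\rho$ |
| Weak continuity | three terms, two proofs omitted | $\partial_t\widehat u$ is bounded |
| Decay of the force term | Lemma 5.1, splitting at $t/2$ | inequality (7) |
| Stability | splitting at $\delta t$, passage to the limit, choice of $\delta$ | the contraction estimate (8) |
| Converse | the argument repeated | the same estimate (8) |

Existence is still obtained by contraction. The unknown $|\xi|^2\widehat u$ and the reading of Duhamel's formula as an average come from [LJS]. The value $\pi^3$ and Chebyshev's inequality [HLP] are classical, and both are proved below.

## 2. Proof of the theorem

For a Borel function $H:\mathbb R^3\times[0,\infty)\to\mathbb C^3$ put
$$
|H|_t=\operatorname*{ess\,sup}_\xi|H(\xi,t)|,\qquad\|H\|=\sup_t|H|_t,\qquad[H]=\limsup_{t\to\infty}|H|_t .
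$$
Let $\mathcal B$ be the Banach space of those $H$ with $\|H\|<\infty$, modulo those with $\|H\|=0$. The Appendix records the routine facts about Borel representatives. Below, $N$ is either of the seminorms $\|\cdot\|$ and $[\,\cdot\,]$.

Set $U=|\xi|^2\widehat u$, $U_0=|\xi|^2\widehat u_0$ and $f=P\widehat F$. Equation (1) becomes
$$
U=\Phi U:=e^{-t|\xi|^2}U_0+D\big(f+Q(U,U)\big), \tag{4}
$$
where
$$
DH(\xi,t)=\int_0^t|\xi|^2e^{-(t-s)|\xi|^2}H(\xi,s)\,ds,
$$
$$
Q(U,V)(\xi,t)=\frac{-i}{(2\pi)^{3/2}}\,P(\xi)\int_{\mathbb R^3}\frac{\big(\xi\cdot U(z,t)\big)\,V(\xi-z,t)}{|z|^2\,|\xi-z|^2}\,dz .
$$

**Step 1: the frequency integral.** A line $\mathbb R\omega$ making an angle $\alpha$ with $\xi\neq0$ passes at distance $\rho=|\xi|\sin\alpha$ from $\xi$. Hence $\int_{\mathbb R}|\xi-r\omega|^{-2}dr=\pi/\rho$. In polar coordinates,
$$
\int_{\mathbb R^3}\frac{|\xi|\,dz}{|z|^2|\xi-z|^2}
=\frac12\int_{S^2}\int_{\mathbb R}\frac{|\xi|\,dr\,d\omega}{|\xi-r\omega|^2}
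=\frac12\int_0^\pi\frac{\pi}{\sin\alpha}\,2\pi\sin\alpha\,d\alpha=\pi^3 .
$$
Therefore
$$
|Q(U,V)|_t\le\eta\,|U|_t\,|V|_t . \tag{5}
$$

**Step 2: the time integral.** Suppose that $|H|_s\le h(s)$ for $0<s<t$, where $h$ is nonincreasing and integrable. Then
$$
|DH|_t\le\frac1t\int_0^th(s)\,ds. \tag{6}
$$
Indeed, $k(s)=|\xi|^2e^{-(t-s)|\xi|^2}$ is nondecreasing and $\int_0^tk=1-e^{-t|\xi|^2}\le1$. Integrating $(k(s)-k(r))(h(s)-h(r))\le0$ over $(0,t)^2$ gives
$$
t\int_0^tkh\le\int_0^tk\int_0^th\le\int_0^th,
$$
which proves (6).

For $H\in\mathcal B$ take $h(s)=\sup_{r\ge s}|H|_r$. This function is bounded by $\|H\|$ and tends to $[H]$, so the same holds for its averages. Thus
$$
N(DH)\le N(H). \tag{7}
$$

**Step 3: proof of (b).** Since $Q(U,U)-Q(V,V)=Q(U-V,U)+Q(V,U-V)$, inequalities (5) and (7) give, for all $U,V\in\mathcal B$,
$$
N\big(DQ(U,U)-DQ(V,V)\big)\le\eta\big(N(U)+N(V)\big)N(U-V). \tag{8}
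$$
For two solutions, the left side equals $N\big((u-v)-(y_u-y_v)\big)$. The triangle inequality gives (2). Inequality (3) follows from (7) with $H=P(\widehat F-\widehat G)$.

**Step 4: proof of (a).** If $\|U\|\le R$, then $\|f+Q(U,U)\|\le R$ by (5). Hence
$$
|\Phi U(\xi,t)|\le e^{-t|\xi|^2}R+\big(1-e^{-t|\xi|^2}\big)R=R .
$$
So $\Phi$ maps the closed ball of radius $R$ in $\mathcal B$ into itself. By (8), it is a contraction there with constant $2\eta R<1$. It therefore has exactly one fixed point $U$ in this ball.

It remains to check that the velocity defined by $\widehat u=|\xi|^{-2}\Phi U$ is weakly continuous. For almost every $\xi$, the function $\widehat u(\xi,\cdot)$ is locally absolutely continuous. Its derivative is $f+Q(U,U)-\Phi U$, which has modulus at most $2R$. Thus, for every Schwartz function $\varphi$,
$$
|\langle u(t)-u(s),\varphi\rangle|\le2R\,|t-s|\,\|\widehat\varphi\|_{L^1}. \qquad\blacksquare
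$$

If $u_0$ is divergence free, so is $u$, by (1). If the data are real, so is $u$, because $\Phi$ preserves the closed condition $U(-\xi,t)=\overline{U(\xi,t)}$.

## 3. Further consequences

The proof of the theorem is complete. This section shows that the same two steps give the stationary, self-similar and regularization results of [CK], as well as a rate of convergence.

### Stationary and self-similar solutions

Let $0<R<1/(2\eta)$, and let $F$ be independent of time with $\|F\|\le R-\eta R^2$. By (5), the map $W\mapsto f+Q(W,W)$ is a contraction of the closed ball of radius $R$ in $L^\infty(\mathbb R^3)$. For $W$ independent of time and $U_0=W$,
$$
\Phi W-W=\big(1-e^{-t|\xi|^2}\big)\big(f+Q(W,W)-W\big).
$$
So there is exactly one stationary solution $u_\infty$ of norm at most $R$. By (b), it attracts every solution $v$ with $\|v\|\le R$ whose data satisfy $[S(\cdot)(v_0-u_\infty)]=[G-F]=0$. With $R=2\varepsilon$, these are [CK, Theorem 6.1 and Corollary 6.1].

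The scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$, $F\mapsto\lambda^3F(\lambda x,\lambda^2t)$ preserves the equation and the norms. By uniqueness, scale-invariant data in (a) give a self-similar solution. This is [CK, Corollary 4.1].

### A rate of convergence

**Proposition 1.** Let $u,v$ be solutions with $q=\eta(\|u\|+\|v\|)<1$, and put $g(t)=\sup_{s\ge t}\|y_u(s)-y_v(s)\|_{\mathcal{PM}^2}$. Then, for $t>0$,
$$
\|u(t)-v(t)\|_{\mathcal{PM}^2}\le g(t)+q\int_0^1g(t\sigma)\,\sigma^{-q}\,d\sigma .
$$
In particular, any decay rate $O(t^{-\beta})$ with $0<\beta<1-q$ passes from $y_u-y_v$ to $u-v$.

*Proof.* Let $d(t)=\sup_{s\ge t}|U-V|_s$ and $I(t)=\int_0^td(s)\,ds$. By (5) and (6),
$$
|U-V|_t\le g(t)+qI(t)/t .
$$
The right side is nonincreasing, so it also bounds $d(t)$. Hence $(t^{-q}I)'\le t^{-q}g$ almost everywhere. Moreover $t^{-q}I(t)\le t^{1-q}d(0)\to0$ as $t\to0$. Integration gives $I(t)/t\le\int_0^1g(t\sigma)\sigma^{-q}d\sigma$. Insert this in the displayed bound. $\blacksquare$

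### Regularization

Fix $2\le a<3$ and put $\gamma=a/2-1\in[0,\frac12)$. For a unit vector $e$, let
$$
\eta_a=(2\pi)^{-3/2}\int_{\mathbb R^3}|z|^{-a}|e-z|^{-2}\,dz .
$$
This is finite, since both singularities have order less than $3$ and $a+2>3$.

**Proposition 2.** Let $u,v$ be solutions with data $(u_0,F)$ and $(v_0,G)$. Suppose that $m=\|u\|+\|v\|$ satisfies $\eta m<1$ and $\eta_am<1-\gamma$. Then
$$
\sup_{t>0}t^\gamma\|u(t)-v(t)\|_{\mathcal{PM}^a}\le
\frac{\|u_0-v_0\|_{\mathcal{PM}^2}+\sup_{t>0}t^\gamma\|F(t)-G(t)\|_{\mathcal{PM}^{a-2}}}{1-\gamma-\eta_am}.
$$

*Proof.* Call the numerator $K$, and assume it is finite. Put $N_a(H)=\|(t|\xi|^2)^\gamma H\|$. We must bound $N_a(U-V)$.

The operator $D$ commutes with multiplication by $|\xi|^{2\gamma}$. So (6), with $h(s)=N_a(H)s^{-\gamma}$, gives
$$
N_a(DH)\le N_a(H)/(1-\gamma).
$$
By scaling in the integral defining $Q$, both $N_a(Q(H,H'))$ and $N_a(Q(H',H))$ are at most $\eta_aN_a(H)\|H'\|$.

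The difference $W=U-V$ solves $W=Z+LW$, where
$$
Z=e^{-t|\xi|^2}(U_0-V_0)+DP(\widehat F-\widehat G),\qquad LH=D\big(Q(H,U)+Q(V,H)\big).
$$
Since $x^\gamma e^{-x}\le1$ for $x\ge0$, we have $N_a(Z)\le K/(1-\gamma)$. The operator $L$ has norm at most $\eta m<1$ on $\mathcal B$. Thus $W=\sum_{n\ge0}L^nZ$, with convergence almost everywhere for each $t$. Hence
$$
N_a(W)\le\frac K{1-\gamma}\sum_{n\ge0}\Big(\frac{\eta_am}{1-\gamma}\Big)^n=\frac K{1-\gamma-\eta_am}. \qquad\blacksquare
$$

Take $v=0$, $\|u\|\le2\varepsilon$ and $K<\varepsilon<1/(4\eta)$. The bound is at most $2\varepsilon$ as soon as $2\eta_a\varepsilon\le\frac12-\gamma$. This is [CK, Theorem 7.1].

Taking $F=G$ gives the estimate of [CK, Theorem 7.2] for solutions whose smallness depends on $a$. The contraction argument in [CK] needs this dependence too.

In both cases the Fourier transform of $u-v$ is bounded by $C|\xi|^{-2}\min\{1,(t|\xi|^2)^{-\gamma}\}$. The Hausdorff–Young inequality $\|w\|_{L^p}\le C\|\widehat w\|_{L^{p/(p-1)}}$, valid for $p\ge2$, then gives the accompanying bounds
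$$
\|u(t)-v(t)\|_{L^p}\le Ct^{-(1-3/p)/2},\qquad 3<p<\frac3{3-a}.
$$

## Appendix: representatives

Formula (1) presupposes jointly measurable Fourier transforms. These always exist. Let $w\in\mathcal X^0$ and let $\chi_n$ be a standard mollifier. The function $(\widehat w(t)*\chi_n)(\xi)$ is continuous in $t$, and Lipschitz in $\xi$ uniformly in $t$, so it is jointly continuous. Take its limit as $n\to\infty$ where the limit exists, and $0$ elsewhere. The result is Borel. By Lebesgue's differentiation theorem, it equals $\widehat w(t)$ almost everywhere for every $t$. Apply this to $w=F$ and to $w=-\Delta u$.

For arguments in $\mathcal B$, the integrals defining $D$ and $Q$ converge absolutely for every $t$ and almost every $\xi$. We set them equal to $0$ elsewhere. By Fubini's theorem they are Borel, and their classes do not depend on the representatives chosen.

Finally, $\mathcal B$ is complete. If $\sum\|H_n\|<\infty$, the pointwise sum, set equal to $0$ where it does not converge absolutely, is the sum in $\mathcal B$.
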